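# An Anomalous Threshold Law for the Evaporative Cooling Limit of Dipolar Fermi Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisional loss opens holes in a molecular Fermi sea, and evaporation must remove their energy through collisions that are Pauli blocked. We determine the resulting cooling limit for single-component dipolar gases in the Wigner threshold regime. Each hole starts a self-similar cascade, which we solve exactly in 3D. Using the nonlinear ergodic quantum Boltzmann equation, we then prove that the lowest $T/T_F$ that can be held for one collision time scales as $\delta^{(\sqrt{17}-3)/4}\approx\delta^{0.281}$, where $\delta$ is the ratio of the loss rate to the unblocked elastic rate. No protocol of particle removal does better, and an explicit ramp attains this scaling. The exponent is the same in 3D and 2D, with 2D gaining only a power of a logarithm, which we also determine. The limit lies parametrically above the temperature at which the rethermalization and loss rates are equal.

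*Introduction* – Collisional shielding has made it possible to evaporate fermionic polar molecules to quantum degeneracy [1,2], and recently into the regime where Pauli blocking slows their collisions [3]. How much colder these gases can become depends on the competition between blocked elastic scattering and the loss that survives shielding.

Xu, Bohn, and Wang [4] described this competition by the ratio $\xi$ of the rethermalization rate to the loss rate. They reported $\xi\propto T^{5/2}$ in three dimensions (3D) and $\xi\propto T^2$ in two (2D), took $\xi\sim1$ as a proxy for the end of efficient cooling, and suggested that 2D is the better geometry. In terms of a small loss-to-elastic ratio $\delta$, their proxy gives $T/T_F\sim\delta^{2/5}$ in 3D and $\delta^{1/2}$ in 2D. They left the coupled evolution of temperature and molecule number for future work.

A ratio of rates omits the energy that loss deposits. Timmermans showed that the holes left by lost fermions relax through Auger collisions and heat the gas [5], and loss is a recognized limit on evaporation [6]. Treatments based on a truncated Fermi-Dirac distribution [7] thermalize this energy at once. That assumption can fail: for sympathetic cooling, Carr, Bourdel, and Castin numerically found a loss exponent of $0.44$ where a thermal ansatz gives $1/3$ [8]. Closest to our work, Allman, Sabharwal, and Wright observed enhanced atom loss in a shallow trap and attributed it, qualitatively, to a cascade of escaping Auger particles [9].

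We therefore ask what limit the kinetic equation itself imposes, with no ansatz for the distribution and no restriction to one ramp. We first solve the cascade and find that it has an irrational exponent. We then prove matching upper and lower bounds on the cooling limit in both dimensions. To our knowledge, neither this exponent nor such a two-sided law has been obtained for evaporation before.

*Universal cascade of loss-induced holes* – Consider identical fermions of mass $m$ and dipole length $a_d$, polarized along $\hat z$, in a harmonic trap of dimension $d=3$ or $2$ with fixed frequencies. In 2D the dipoles are normal to the plane. Elastic collisions follow the threshold (Born) dipolar cross sections [10,11], and mean fields are neglected, as in Ref. [4]. A molecule with energy above the trap depth $U$ leaves before it collides again. We measure energy in units of $E_F$ and time in units of $1/\gamma_0$, where

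$$
\gamma_0=\frac{32}{15\pi}\frac{ma_d^2E_F^2}{\hbar^3}\quad(\mathrm{3D}),\qquad
\gamma_0=\frac{16}{\pi}\frac{ma_d^2E_F^2}{\hbar^3}\quad(\mathrm{2D}).\tag{1}
$$

Let a molecule be lost from depth $\epsilon$ below the surface of a filled 3D Fermi sea, with the trap edge a distance $\Delta=U-1$ above that surface. Let $Y$ be the mean number of molecules that eventually leave, including the first, and let $Q$ be the mean excitation energy that remains. The central result of this section is that, for every $z=\epsilon/\Delta\ge1$,

$$
Y=\frac{(3+s)z^s+s\,z^{-3-s}}{\sqrt{17}},\qquad
Q=\Delta\,\frac{(4+s)z^s-(1-s)z^{-3-s}}{\sqrt{17}},\tag{2}
$$

with

$$
s=\frac{\sqrt{17}-3}{2}\approx0.562 .\tag{3}
$$

Only a fraction of order $(\Delta/\epsilon)^{1-s}$ of a deep hole's energy becomes heat. At $z=10$, for example, about $3.1$ molecules leave and $40\%$ of the energy remains.

To derive Eq. (2), note that filling the hole creates two new holes, at depths $x_1\epsilon$ and $x_2\epsilon$, and a particle at height $x_0\epsilon$, where $x_0+x_1+x_2=1$. In 3D this happens at rate $\epsilon^2/2$, and the fractions are uniformly distributed on their triangle (App. B). Both statements hold at every depth, position, and momentum direction of the hole, despite the dipolar anisotropy. (For the analogous damping rate with contact interactions, see Ref. [12].) Each fraction thus has probability density $2(1-x)$.

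An excitation with energy below $\Delta$ cannot eject a molecule, so $Y=1$ and $Q=\epsilon$ for $\epsilon\le\Delta$. Conditioning on the first collision gives

$$
\begin{aligned}
Y(\epsilon)&=\frac2{\epsilon^2}\int_0^\epsilon(\epsilon-y)\left[2Y(y)-\mathbf 1_{y<\Delta}\right]dy,\\
Q(\epsilon)&=\frac2{\epsilon^2}\int_0^\epsilon(\epsilon-y)\left[2Q(y)+y\,\mathbf 1_{y<\Delta}\right]dy .
\end{aligned}\tag{4}
$$

For $\epsilon>\Delta$, both functions obey $(\epsilon^2X)''=4X$, whose solutions are $\epsilon^s$ and $\epsilon^{-3-s}$. Equation (4) makes $X$ and $X'$ continuous at $\Delta$, which yields Eq. (2).

The exponent expresses a conservation law. With $\langle\cdots\rangle$ the uniform average over the triangle,

$$
F(\alpha)\equiv\langle x_1^\alpha+x_2^\alpha\rangle=\frac{4}{(\alpha+1)(\alpha+2)},\qquad F(s)=1 .\tag{5}
$$

While the Auger particles escape, the holes multiply and lose energy, but $\sum\epsilon^s$ is conserved on average. Such an $s$ is called a Malthusian exponent in fragmentation theory [13]. The same value is known from quadtrees [14] and random triangulations [15].

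In 2D the collision rate carries the familiar Fermi-liquid logarithm [16]. We treat both dimensions together by setting $L(\epsilon)=1$ in 3D and $L(\epsilon)=3+\ln(1/\epsilon)$ in 2D, where the $3$ is only a convenience. A hole then decays at a rate of order $\epsilon^2L(\epsilon)$. The conserved weight at small $\epsilon$ becomes (App. C)

$$
\Psi(\epsilon)=\epsilon^sL(\epsilon)^{-\kappa},\qquad
\kappa=\frac2{\sqrt{17}}\left[\psi(s+3)-\psi(2)+\frac1{s+2}-1\right]\approx0.044,\tag{6}
$$

with $\psi$ the digamma function.

*Implications for the cooling limit* – We now allow a finite density of excitations. As is standard for evaporation [7,17,18], we assume ergodicity, so that the occupation $0\le f(E,t)\le1$ depends only on energy. With $h=1-f$, $\rho(E)=E^{d-1}$, and $E_2=E_3+E_4-E_1$,

$$
\rho_1\partial_tf_1=\iint dE_3\,dE_4\,W\left[f_3f_4h_1h_2-f_1f_2h_3h_4\right]-\rho_1\lambda f_1-\rho_1R .\tag{7}
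$$

The dipolar kernel $W$ is derived in App. B. The term $R(E,t)\ge0$ is the protocol. It may be any energy-selective removal, including a moving trap edge and sudden cuts.

Let $\delta=\gamma_L/\gamma_0$, with $\gamma_L$ the mean loss rate per molecule. We assume, for a fixed constant $\Lambda$, that the trap depth is at most $\Lambda$ and that $\delta/\Lambda\le\lambda(E,t)\le\Lambda\delta$ for $E\le1$. Threshold $p$-wave loss, whose local rate is proportional to $\int d^dp'\,|\mathbf p-\mathbf p'|^2f$, satisfies this in a nearly filled sea. So does background loss.

Since $f$ need not be thermal, we measure temperature by the excitation energy

$$
\mathcal E(t)=\int dE\,\rho(E)\,|E-1|\,\left|f(E,t)-\mathbf 1_{E<1}\right| .\tag{8}
$$

A thermal gas with $\theta=T/T_F\ll1$ has $\mathcal E\simeq\pi^2\theta^2/6$. We say that the gas is *held at* $\theta$ if $\mathcal E\le\pi^2\theta^2/6$, relative to one fixed Fermi level, for one Pauli-blocked collision time $1/[\theta^2L(\theta)]$. Any gas that stays near equilibrium at temperature $\theta$ meets this condition, up to constants.

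**Theorem.** *Define $\theta_*$ by $\theta_*^3L(\theta_*)\Psi(\theta_*)=\delta$. There are constants $c,C>0$, depending only on $d$ and $\Lambda$, such that Eq. (7) has the following properties for all sufficiently small $\delta$.*

*(i) No protocol, from any initial state, holds the gas at $\theta<c\,\theta_*$.*

*(ii) Start from a Fermi-Dirac gas with $\theta_*\le\theta_0\le c$. A monotonic ramp of the trap depth brings it to a state held at some $\theta\le C\theta_*$, relative to its final Fermi level. The ramp takes a time at most $C/[\theta_*^2L(\theta_*)]$ and costs at most a fraction $C\theta_0$ of the molecules.*

The proofs are given in Apps. D and E. Since $1/(3+s)=(\sqrt{17}-3)/4$, the lowest temperature that can be held is, up to constant factors,

$$
\boxed{\;\left(\frac{T}{T_F}\right)_{\rm 3D}\asymp\delta^{\frac{\sqrt{17}-3}{4}},\qquad
\left(\frac{T}{T_F}\right)_{\rm 2D}\asymp\left[\frac{\delta}{\ln^{1-\kappa}(1/\delta)}\right]^{\frac{\sqrt{17}-3}{4}}.\;}\tag{9}
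$$

A simple balance explains this law. Loss injects the weight $\Psi$ at a rate of order $\delta$, so holes arrive at depth $\theta$ at a rate $\delta/\Psi(\theta)$. The surface layer has width $\theta$ and collision rate $\theta^2L$, so it can refill holes at a rate $\theta^3L$. The two rates meet at $\theta_*$. A thermal ansatz conserves the whole hole energy, replacing $\Psi$ by $\epsilon$, and would give the exponent $1/4$.

Equation (9) changes two conclusions drawn from the thermalization-to-loss ratio. First, the temperatures $\delta^{2/5}$ and $\delta^{1/2}$ suggested by $\xi\sim1$ cannot be held at small $\delta$. The limit is reached while rethermalization is still much faster than loss (App. A). Second, dimensionality does not change the power law. At equal $\delta$, 2D gains only a factor of order $[\ln(1/\delta)]^{-0.27}$. Any larger asymptotic advantage must come from a smaller $\delta$, that is, from better shielding.

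*Outlook and Conclusions* – The evaporation of lossy dipolar fermions is governed by a hole cascade that conserves $\sum\epsilon^s$. This gives the exact 3D yield and heating of Eq. (2), and the cooling limit of Eq. (9), which is optimal over all removal protocols. Measuring the excess loss as a function of trap depth, with $k_BT\ll\Delta$, would test Eq. (2) directly.

The theorem concerns the ergodic kinetic equation, and its constants are not optimized, so it does not predict a temperature for a particular experiment. Part (ii) bounds the excitation energy without showing that the final distribution is Fermi-Dirac. Part (i) allows a lower excitation energy that lasts much less than a collision time, or that is measured from a rapidly falling Fermi level. Natural extensions include the sharp prefactor, Fermi-surface deformation, and recollisions of escaping molecules in the hydrodynamic regime.

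### References

1. G. Valtolina *et al.*, Nature **588**, 239 (2020).
2. A. Schindewolf *et al.*, Nature **607**, 677 (2022).
3. J. Lin *et al.*, arXiv:2606.14135.
4. K. B. Xu, J. L. Bohn, and R. R. W. Wang, arXiv:2610.22639.
5. E. Timmermans, Phys. Rev. Lett. **87**, 240403 (2001).
6. W. Ketterle and M. W. Zwierlein, arXiv:0801.2500.
7. M. J. Holland, B. DeMarco, and D. S. Jin, Phys. Rev. A **61**, 053610 (2000).
8. L. D. Carr, T. Bourdel, and Y. Castin, arXiv:cond-mat/0305441.
9. D. G. Allman, P. Sabharwal, and K. C. Wright, arXiv:2212.13220.
10. J. L. Bohn and D. S. Jin, Phys. Rev. A **89**, 022702 (2014).
11. C. Ticknor, Phys. Rev. A **80**, 052702 (2009).
12. V. M. Galitskii, Sov. Phys. JETP **7**, 104 (1958).
13. J. Bertoin and A. Gnedin, arXiv:math/0402227.
14. P. Flajolet, G. Gonnet, C. Puech, and J. M. Robson, Algorithmica **10**, 473 (1993).
15. N. Curien and J.-F. Le Gall, arXiv:1006.0792.
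16. G. F. Giuliani and J. J. Quinn, Phys. Rev. B **26**, 4421 (1982).
17. O. J. Luiten, M. W. Reynolds, and J. T. M. Walraven, Phys. Rev. A **53**, 381 (1996).
18. W. Geist, A. Idrizbegovic, M. Marinescu, T. A. B. Kennedy, and L. You, arXiv:cond-mat/9907222.
19. P. Massignan, G. M. Bruun, and H. Smith, Phys. Rev. A **71**, 033607 (2005).
20. M. Babadi and E. Demler, arXiv:1209.3863.

## Appendix A: Relation to the thermalization-to-loss ratio

The Supplemental Material of Ref. [4] evaluates the final-state blocking factors at the initial momenta. Equation (7) makes no such replacement. With the exact factors, the numerator of the variational rethermalization rate contains three energy integrals of width $k_BT$, and the denominator contains one. The 2D logarithm comes from collisions with vanishing momentum transfer, which do not relax a quadrupole. This gives the standard rate of order $\gamma_0\theta^2$ in both dimensions [19,20], so $\xi\sim\theta^2/\delta$.

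At the cooling limit, $\xi\sim\theta_*^{-1-s}L(\theta_*)^{\kappa-1}$, which diverges as $\delta\to0$. It also diverges if the $T^{5/2}$ law of Ref. [4] is used. Our proofs use neither law.

# Supplemental Material

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $\delta$, on the protocol, or on the small energy scale $w$.

## Appendix B: Threshold collision kernels

For a collision $1+2\leftrightarrow3+4$, let $\mathbf q=\mathbf p_3-\mathbf p_1$, $\mathbf q'=\mathbf p_4-\mathbf p_1$, and $\hbar k=|\mathbf p_1-\mathbf p_2|/2$. Then $\mathbf p_2=\mathbf p_1+\mathbf q+\mathbf q'$ and $E_1+E_2-E_3-E_4=\mathbf q\cdot\mathbf q'/m$. In physical units, with $\delta_{\rm D}$ the Dirac function, the Boltzmann measure is

$$
\frac{d^dp_2}{(2\pi\hbar)^d}\frac{2\hbar k}{m}\,d\sigma
=\frac{4(\hbar k)^{3-d}}{m^2(2\pi\hbar)^d}\frac{d\sigma}{d\Omega}\,
\delta_{\rm D}\!\left(\frac{\mathbf q\cdot\mathbf q'}m\right)d^dq\,d^dq' .\tag{B1}
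$$

Write $\mathbf q=(u_1'-u_1)\mathbf n_1$ and $\mathbf q'=(u_2'-u_2)\mathbf n_2$. Here $\mathbf n_1\perp\mathbf n_2$ are unit vectors defined up to sign, and $u_i=\mathbf p_1\cdot\mathbf n_i$.

Suppose $E_1$ is the lowest of the four energies, so that $a=E_3-E_1$ and $b=E_4-E_1$ are positive. Each pair $(a,b)$ corresponds to the four choices $u_i'=\pm P_i$, where

$$
P_1=\sqrt{u_1^2+2ma},\qquad P_2=\sqrt{u_2^2+2mb},\qquad du_1'\,du_2'=\frac{m^2\,da\,db}{P_1P_2}.
$$

For these choices, $|\mathbf q|=P_1\pm|u_1|$ and $|\mathbf q'|=P_2\pm|u_2|$.

### 1. 3D Fermi gases

The antisymmetrized Born cross section is $d\sigma/d\Omega=2a_d^2(n_{1z}^2-n_{2z}^2)^2$. Its average over frames $(\mathbf n_1,\mathbf n_2)$ is $8a_d^2/15$, in agreement with $\sigma_{\rm el}=32\pi a_d^2/15$. Moreover,

$$
\delta_{\rm D}(\mathbf q\cdot\mathbf q'/m)\,d^3q\,d^3q'=m|\mathbf q||\mathbf q'|\,du_1'\,du_2'\,d\omega ,
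$$

where $d\omega$ is uniform over frames, with total measure $2\pi^2$.

The sum of $|\mathbf q||\mathbf q'|$ over the four signs is $4P_1P_2$, which cancels the Jacobian. Equation (B1) therefore reduces to $(\gamma_0/E_F^2)\,da\,db$ for every $\mathbf p_1$.

A hole in a filled sea is always the lowest-energy participant, with $a=\epsilon(1-x_1)$ and $b=\epsilon(1-x_2)$. This gives the rate and uniform sharing used in Eq. (4), without assuming ergodicity.

### 2. 2D Fermi gases

Here $\hbar k\,d\sigma/d\Omega=(\pi a_d^2/\hbar)(|\mathbf q|-|\mathbf q'|)^2$, which integrates to $\sigma_{\rm el}=8\pi(\pi-2)ka_d^2$. The constrained measure is $m\,du_1'\,du_2'\,d\omega$, with total frame measure $\pi$. The sum of $(|\mathbf q|-|\mathbf q'|)^2$ over signs is $4[(P_1-P_2)^2+u_1^2+u_2^2]$.

At fixed energy $E$ in a 2D harmonic trap, $\mathbf p_1$ is uniform on a disk. Setting $2m=E_F=1$, Eq. (B1) averages to $\gamma_0G\,da\,db$, with

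$$
G(E,a,b)=\frac1{4E}\int_{u_1^2+u_2^2<E}du_1\,du_2\,\frac{(P_1-P_2)^2+u_1^2+u_2^2}{P_1P_2}.\tag{B2}
$$

The numerator equals $(2u_1^2+a)+(2u_2^2+b)-2P_1P_2$. Hence $G=J(a,b)+J(b,a)-\pi/2$, where

$$
J(a,b)=\frac1E\int_0^{\sqrt E}\frac{2u^2+b}{\sqrt{u^2+b}}\;\operatorname{arsinh}\sqrt{\frac{E-u^2}{a}}\;du .
$$

The first factor lies between $2u$ and $2u+\sqrt b$. Also, $0\le\operatorname{arsinh}\sqrt{t/a}-\frac12\ln(4t/a)\le\frac12\sqrt{a/t}$. For $\frac14\le E\le1$ and $a,b\le1$, it follows that

$$
G=\ln\frac{4E}{\sqrt{ab}}-1-\frac\pi2+O\!\left((\sqrt a+\sqrt b)\,[L(a)+L(b)]\right).\tag{B3}
$$

### 3. The ergodic kernel

The kernel $W$ is symmetric under $1\leftrightarrow2$, $3\leftrightarrow4$, and $(12)\leftrightarrow(34)$. It vanishes if any energy is negative, and otherwise

$$
W=\rho(E_{\min})\,G(E_{\min},a,b),\qquad a=|E_3-E_1|,\quad b=|E_4-E_1|,\tag{B4}
$$

with $G=1$ in 3D. The 3D kernel is that of Ref. [17], which Ref. [18] used for dipoles as an approximation.

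In both dimensions, $G$ is continuous for $E\ge0$ and $a,b>0$, and it is positive for $a\ne b$. We will also use

$$
G\le C\left(a^{-1/2}+b^{-1/2}\right)\quad\text{for bounded energies},\tag{B5}
$$

$$
G\le C\left[L(a)+L(b)\right]\quad\text{for }\tfrac14\le E\le1,\ \ a,b\le1 .\tag{B6}
$$

In 2D, Eq. (B5) holds because the integrand of Eq. (B2) is at most $2(P_1/P_2+P_2/P_1)$, and Eq. (B6) follows from Eq. (B3).

## Appendix C: The conserved weight and its stability

Measure depths $\epsilon=\mu-E$ from a level $\mu\in[\frac12,1]$. Test functions $\varphi$ vanish for $\epsilon<0$. The symmetries of $W$ give

$$
\frac{d}{dt}\Big|_{\rm coll}\int\rho\,\varphi\,h\,dE=\frac12\iiint W\,h_1h_2f_3f_4\,(\varphi_3+\varphi_4-\varphi_1-\varphi_2).\tag{C1}
$$

Fix $\epsilon_1=\epsilon>0$, so that $\epsilon_2=\epsilon_3+\epsilon_4-\epsilon$. In a filled sea, $h_2f_3f_4$ is the indicator of the triangle $S=\{\epsilon_3>0,\ \epsilon_4>0,\ \epsilon_2<0\}$. The corresponding cascade operator is

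$$
\mathcal K\varphi(\epsilon)=\frac{\epsilon^2}{2}\Big\langle G\,\big[\varphi(x_1\epsilon)+\varphi(x_2\epsilon)-\varphi(\epsilon)\big]\Big\rangle .\tag{C2}
$$

### 1. The filled sea

For a constant $M$ and a scale $w>0$, define

$$
\Psi_\pm=\Psi\,(1\pm M/L),\qquad \chi(\epsilon)=\Psi(\epsilon)\sqrt{w/\epsilon}.
$$

On $(0,2]$, the functions $\Psi/\epsilon^s$ and $\sqrt\epsilon\,L$ are nondecreasing, and $\Psi/\epsilon$ is decreasing. Because $s>\frac12$, $\chi$ is increasing and

$$
\Psi(w)\le(w/\epsilon)^{s-1/2}\chi(\epsilon)\qquad(\epsilon\ge w).\tag{C3}
$$

**Lemma 1.** *There are $M\ge0$ and $0<\epsilon_0\le\frac1{24}$ such that, for $\epsilon\le\epsilon_0$,*

$$
\mathcal K\Psi_+\le0\le\mathcal K\Psi_-,\qquad \Psi_-\ge\Psi/2,\qquad \mathcal K\chi\ge c\,\epsilon^2L\chi .
$$

*For all $\epsilon\le\mu$, we have $\langle G\rangle\le CL$ and $\mathcal K\epsilon\le-c\,\epsilon^3L$.*

*Proof.* In 3D this follows from Eq. (5), with $M=0$. In 2D, Eq. (B3) gives

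$$
G=L+b_0+\ell+O\big(\sqrt\epsilon\,(L+\ell)\big),\qquad \ell=-\tfrac12\ln[(1-x_1)(1-x_2)],
$$

where $b_0$ is bounded and independent of the $x_i$. For $j\ge0$,

$$
L(x\epsilon)^{-j}=L^{-j}\left[1+j\ln x/L+O(\ln^2x/L^2)\right].
$$

For $\varphi=\epsilon^\alpha L^{-j}$ with $\alpha>0$, we therefore have

$$
\frac{2\mathcal K\varphi}{\epsilon^2\varphi}=(L+b_0)[F(\alpha)-1]+\big\langle\ell\,(x_1^\alpha+x_2^\alpha-1)\big\rangle+jF'(\alpha)+O(1/L).\tag{C4}
$$

At $\alpha=s$ the first term vanishes and $F'(s)=-\sqrt{17}/4$. By symmetry, $\ell$ may be replaced by $\ell_1=-\ln(1-x_1)$. Beta integrals give

$$
\langle\ell_1x_1^s\rangle=\frac{\psi(s+3)-\psi(2)}2,\qquad
\langle\ell_1x_2^s\rangle=\frac1{2(s+2)},\qquad
\langle\ell_1\rangle=\frac12 .
$$

The right side of Eq. (C4) is thus $\frac{\sqrt{17}}4(\kappa-j)+O(1/L)$, with $\kappa$ as in Eq. (6).

Taking $j=\kappa$ gives $|\mathcal K\Psi|\le C\epsilon^2\Psi/L$. Taking $j=\kappa+1$ gives $\mathcal K(\Psi/L)\le-c\,\epsilon^2\Psi/L$ at small $\epsilon$. The claims on $\Psi_\pm$ follow by choosing $M$ large and then $\epsilon_0$ small. The claim on $\chi$ follows from Eq. (C4), since $F(s-\frac12)>1$.

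Finally, $\mathcal K\epsilon=-\epsilon^3\langle Gx_0\rangle/2$. The last two claims follow from Eq. (B3) at small $\epsilon$. On $[\epsilon_0,\mu]$ they follow from Eq. (B5), the positivity of $G$, and compactness. ∎

### 2. An imperfect sea

Let $g=|f-\mathbf 1_{\epsilon>0}|$ be the density of defects, and define

$$
D(\epsilon)=\frac1{\rho_1}\iint d\epsilon_3\,d\epsilon_4\,W\,\left|h_2f_3f_4-\mathbf 1_S\right| .
$$

Write $D=D_{\rm in}+D_{\rm out}$, where $D_{\rm in}$ is the part with $|\epsilon_2|,|\epsilon_3|,|\epsilon_4|\le3\epsilon$.

**Lemma 2.** *(a) If $\int\rho g\le Cw$, then $D_{\rm in}\le C\epsilon^2L(\epsilon)\sqrt{w/\epsilon}$ for $\epsilon\le\epsilon_0$, and $D_{\rm in}\le Cw^{1/9}$ for $\epsilon>\epsilon_0$.*

*(b) If $\mu=1$ and $\int\rho|\epsilon|g\le Cw^2$, then $D_{\rm out}\le Cw^2L(\epsilon)$ for $\epsilon\le\epsilon_0$.*

*Proof.* (a) We have $W/\rho_1\le G$ and $|h_2f_3f_4-\mathbf 1_S|\le\min(1,\,g_2+g_3+g_4)$.

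For $\epsilon\le\epsilon_0$, Eq. (B6) gives $\iint G^2\le C\epsilon^2L^2$ over the inner region. There we also have $\iint g_j\le C\epsilon w$. The Cauchy-Schwarz inequality gives the first bound.

For $\epsilon>\epsilon_0$, Eq. (B5) gives $\iint G^{3/2}\le C$. Since $g\le1$ and $\rho=E^{d-1}$, we have $\int g\,dE\le Cw^{1/3}$. Hölder's inequality gives the second bound.

(b) The three numbers $\epsilon_3$, $\epsilon_4$, and $-\epsilon_2$ sum to $\epsilon$, and in the outer region one of them exceeds $3\epsilon$ in modulus. Let $-y$ be the most negative, belonging to participant $j$. Then $y>\epsilon$, and all three moduli are at most $3y$. Participant $j$ is a defect, so $h_2f_3f_4\le g_j$.

Fix $y$ and integrate $W$ over the one remaining energy, whose range has length at most $6y$. Each of $a$ and $b$ either varies at unit speed or equals $\epsilon+y$.

- For $y\le\frac18$, Eq. (B6) bounds the integral by $CyL(y)\le C\rho_j\,yL(\epsilon)$.
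- For $y>\frac18$, Eq. (B5) and $W\le\rho_jG$ bound it by $C\rho_j\le C\rho_j\,y$.

Integrating over $y$ gives $D_{\rm out}\le CL(\epsilon)\int\rho|\epsilon'|g\,d\epsilon'$. ∎

## Appendix D: Lower bound for every protocol

Suppose the gas is held at $\theta=w$, and take $\mu=1$. We may assume that $w$ is below any fixed constant, since otherwise part (i) is immediate for small $\delta$.

During the hold, $\int\rho|\epsilon|g\le Cw^2$. Splitting at $|\epsilon|=w$ gives $\int\rho g\le Cw$. Lemma 2 then yields $D\le C\epsilon^2L\sqrt{w/\epsilon}$ for $w\le\epsilon\le\epsilon_0$.

For a constant $A$ to be chosen, set

$$
\varphi=(\Psi_-+A\chi)\,\mathbf 1_{w<\epsilon<\epsilon_0},\qquad Z=\int\rho\,\varphi\,h\,dE .
$$

Removing molecules can only increase $Z$, so the protocol drops out of a lower bound on $\dot Z$. Loss contributes at least $c\delta$, because the band $\epsilon_0/2<\epsilon<\epsilon_0$ is nearly full.

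In Eq. (C1), keep the negative terms in full. Keep the positive terms only on $S$ and on its disjoint image under $1\leftrightarrow2$. Holes outside the support of $\varphi$ then contribute nonnegatively, and

$$
\dot Z\ge c\delta+\int_w^{\epsilon_0}\rho\,h\,I\,d\epsilon,\qquad I=\mathcal K\varphi-3D\,(\Psi+A\chi).
$$

Cutting off $\varphi$ below $w$ changes it by at most $(1+A)\Psi(w)$. Lemma 1 and Eq. (C3) therefore give

$$
I\ge\epsilon^2L\chi\left[cA-C-CA\left(\frac w\epsilon\right)^{1/2}-C(1+A)\left(\frac w\epsilon\right)^{s-1/2}\right],
$$

with $c$ and $C$ independent of $A$. Fix $A$ large, and then fix $K$ so that $I\ge0$ for $\epsilon\ge Kw$.

For $w<\epsilon<Kw$ we have $I\ge-Cw^2L(w)\Psi(w)$, and this interval contains at most $Cw$ holes. Thus

$$
\dot Z\ge c\delta-Cw^3L(w)\Psi(w).\tag{D1}
$$

On the other hand, $\varphi\le C\epsilon\,\Psi(w)/w$, so $0\le Z\le Cw\Psi(w)$ throughout the hold. Integrating Eq. (D1) over the time $1/[w^2L(w)]$ gives

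$$
\delta\le Cw^3L(w)\Psi(w).
$$

Hence $w\ge c\,\theta_*$, which proves part (i). ∎

## Appendix E: A ramp that attains the bound

### 1. Evolution below a moving edge

Let $\mu=U(t)\in[\frac12,1]$ fall at speed $v$, with $f=0$ above it. In Eq. (C1) we then have $\epsilon_3,\epsilon_4>0$. Label the deeper of the two initial vacancies as 1, so that $|\epsilon_2|<\epsilon$ and $\epsilon_3,\epsilon_4<2\epsilon$.

For $\varphi\ge0$, drop $-\varphi_2$ and the nonpositive boundary term at $E=U$. This gives

$$
\frac d{dt}\int_0^U\rho\,\varphi\,h\,dE\le\int_0^U\rho\,h\left[\partial_t\varphi-v\varphi'+\mathcal A\varphi\right]dE+C\delta\sup\varphi,\tag{E1}
$$

$$
\mathcal A\varphi(\epsilon)=\frac1{\rho_1}\iint_{\epsilon_2<\epsilon}W\,h_2f_3f_4\left[\varphi_3+\varphi_4-\varphi(\epsilon)\right].
$$

Only the inner region of Lemma 2 contributes, so

$$
|\mathcal A\varphi-\mathcal K\varphi|\le3D_{\rm in}\sup_{y\le2\epsilon}\varphi(y).\tag{E2}
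$$

By Lemma 1, we can fix $B$ so that $\mathcal K(\Psi_++B\epsilon)$ is nonpositive for $\epsilon\le\epsilon_0$ and at most $-1$ for $\epsilon>\epsilon_0$. With a new constant $A\ge1$ and $[x]_+=\max(x,0)$, define

$$
\varphi_w=\big[\Psi_++B\epsilon-A\chi\big]_++\Psi(w)\,\frac{w+2\epsilon}{w+\epsilon}.
$$

The first term is nondecreasing, because $\chi$ and $(\Psi_++B\epsilon)/\chi$ are increasing. Hence

$$
\varphi_w\ge\Psi(w),\qquad
\varphi_w'\ge\frac{w\Psi(w)}{(w+\epsilon)^2},\qquad
c\,\Psi(w+\epsilon)\le\varphi_w\le C\,\Psi(w+\epsilon),\tag{E3}
$$

where the last constant $C$ does not depend on $A$.

**Lemma 3.** *There are constants $A$ and $V$ with the following property. If $w$ is small, $v=Vw^3L(w)$, and $\int_0^U\rho h\,dE\le w$, then*

$$
\mathcal A\varphi_w-v\varphi_w'\le-c\,wL(w)\,(w+\epsilon)\,\varphi_w,\qquad \mathcal A\epsilon-v\le0 .\tag{E4}
$$

*Proof.* The bracket in $\varphi_w$ can be negative only for $\epsilon<A^2w$. So $\varphi_w$ differs from $\Psi_++B\epsilon-A\chi$ by at most $(A^2+2)\Psi(w)$. We treat three ranges of depth.

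*Intermediate depths.* For $w\le\epsilon\le\epsilon_0$, Lemmas 1 and 2 with Eqs. (C3) and (E2) give

$$
\mathcal A\varphi_w\le\epsilon^2L\chi\left[-cA+C+C(A^2+2)(w/\epsilon)^{s-1/2}\right],\qquad
\mathcal A\epsilon\le\epsilon^3L\left[-c+C\sqrt{w/\epsilon}\right].
$$

Fix $A$ large and then $K$ large. On $[Kw,\epsilon_0]$ we obtain $\mathcal A\epsilon\le0$ and

$$
\mathcal A\varphi_w\le-\epsilon^2L\chi\le-wL(w)\,\epsilon\,\Psi(\epsilon),
$$

where the last step uses the monotonicity of $\sqrt\epsilon\,L$.

*Large depths.* For $\epsilon>\epsilon_0$, $D_{\rm in}\to0$ as $w\to0$, while $\varphi_w\to\Psi_++B\epsilon$ uniformly on $(0,U]$. So $\mathcal A\varphi_w\le-\frac12$ and $\mathcal A\epsilon\le0$ for small $w$.

*Small depths.* For $\epsilon<Kw$, we have $\mathcal A\varphi_w\le Cw^2L(w)\Psi(w)$ and $\mathcal A\epsilon\le Cw^3L(w)$. By Eq. (E3), the drift terms exceed twice these bounds once $V$ is large.

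Combining the three ranges with Eq. (E3) gives Eq. (E4). ∎

### 2. The ramp

Let $Z_w=\int_0^U\rho\,\varphi_wh\,dE$. The condition

$$
Z_w\le w\Psi(w)\tag{E5}
$$

implies $\int_0^U\rho h\,dE\le w$. While it holds and $v=Vw^3L(w)$, Eqs. (E1) and (E4) give

$$
\dot Z_w\le C\delta-c\,w^2L(w)\,Z_w .\tag{E6}
$$

Call $w$ *admissible* if $\delta\le c_1w^3L(w)\Psi(w)$, for a small constant $c_1$. For admissible $w$, Eq. (E6) preserves Eq. (E5). It also reduces $Z_w$ to any preassigned fraction of $w\Psi(w)$ in a time $C_1/[w^2L(w)]$, provided $c_1$ is small enough and $C_1$ large enough.

Now $\varphi_{w/2}\le C\varphi_w$ and $(w/2)\Psi(w/2)\ge w\Psi(w)/4$. We can therefore fix $c_1$ and $C_1$ so that Eq. (E5) holds with $w/2$ in place of $w$ at the end of that time.

Take the initial chemical potential as the energy unit. The protocol has three steps.

1. Cut the gas at $U=1$. Then $h\le e^{-\epsilon/\theta_0}$, so $Z_{w}\le C\theta_0\Psi(w)$ for $w\ge\theta_0$. A sufficiently large fixed multiple $w_0$ of $\theta_0$ satisfies Eq. (E5). It is admissible because $\theta_0\ge\theta_*$.
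2. Starting from $w=w_0$, lower $U$ at speed $Vw^3L(w)$ for a time $C_1/[w^2L(w)]$ and then halve $w$. Do so as long as $w/2$ is admissible.
3. At the last scale, which satisfies $w\asymp\theta_*$, lower $U$ at speed $Vw^3L(w)$ for a time $2\tau$. Here $\tau=C_2/[w^2L(w)]$, with $C_2\ge1$ fixed below.

Each stage lowers $U$ by at most $Cw$, so the total drop is at most $C\theta_0$. In particular, $U\ge\frac12$ throughout. Together with Eq. (E5), this bounds the fraction of molecules lost by $C\theta_0$. The durations grow geometrically and sum to at most $C/[\theta_*^2L(\theta_*)]$.

### 3. The final excitation energy

Fix $t_1$ in the second half of step 3. For $t_1-\tau\le t<t_1$, apply Eq. (E1) to

$$
\varphi=\min\{\epsilon,\ \beta(t)\varphi_w\},\qquad
\beta(t)=\beta_0\sqrt{\frac{\tau}{t_1-t}},\qquad \beta_0=\frac{w}{\Psi(w)} .
$$

We claim that the bracket in Eq. (E1) is nonpositive almost everywhere. Where $\varphi=\epsilon$, we have $\mathcal A\varphi\le\mathcal A\epsilon$, and the claim follows from Eq. (E4).

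Where $\beta\varphi_w<\epsilon$, we have $\mathcal A\varphi\le\beta\mathcal A\varphi_w$. Equation (E3) gives $\varphi_w\ge c\,\Psi(w)\sqrt{1+\epsilon/w}$, so at these points $w+\epsilon\ge c\,w(\beta/\beta_0)^2$. The decay rate in Eq. (E4) is then at least $c\,w^2L(w)(\beta/\beta_0)^2$. For large $C_2$, this exceeds $\dot\beta/\beta=(\beta/\beta_0)^2/(2\tau)$, which proves the claim.

Only the source term $C\delta\beta(t)$ remains in Eq. (E1), and $\varphi\to\epsilon$ as $t\to t_1$. Integrating, and using Eq. (E5) and admissibility,

$$
\int_0^{U}\rho\,\epsilon\,h\,dE\,\Big|_{t_1}\le\beta_0Z_w(t_1-\tau)+C\delta\beta_0\tau\le Cw^2 .\tag{E7}
$$

Finally, take as the fixed Fermi level the depth $U_0$ at the middle of step 3. During the remaining time $\tau$, we have $0\le U_0-U\le Cw$. Equations (E5) and (E7) then give

$$
\mathcal E\le\int_0^U\rho\,\epsilon\,h\,dE+(U_0-U)\int_0^U\rho\,h\,dE+\tfrac12(U_0-U)^2\le Cw^2 .
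$$

Rescaling the energy unit to $U_0\in[\frac12,1]$ changes only constants. For a sufficiently large constant $C$, the gas is therefore held at $\theta=Cw\asymp\theta_*$, which proves part (ii). ∎
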